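\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage[top=1in, bottom=1.25in, left=1.25in, right=1.25in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ATL}{\ensuremath{\mathsf{ATL}}}
\newcommand{\coop}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\X}{\mathsf{X}\,}
\newcommand{\U}{\,\mathsf{U}\,}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\ess}{\mathrm{ess}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\defstyle}{\textbf}

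\title{Tight Memory Bounds for ATL\textsuperscript{+}\\ with Applications to Model Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the fragment $\ATL^k$ of $\ATL^+$, every strategic objective is a Boolean combination of at most $k$ simple goals. Goranko, Kuusisto and R\"onnholm proved that for this fragment $3^k-2^k$ memory cells can replace perfect recall and that $2^k-1$ cells can be necessary. They left open whether the upper bound can be improved. We show that the optimal number of cells is $3^k-2^k k^{\log k-\log\log k+O(1)}$, and we determine it exactly, by an explicit formula, for all $k$ outside a set of density zero. We also prove that the formula fails for infinitely many of the remaining $k$. Finally, we show that the base $3$ in the running time of model checking is optimal under the Strong Exponential Time Hypothesis.
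\end{abstract}

\section{Introduction}

The alternating-time temporal logics \cite{AHK} describe what coalitions of agents can enforce. In the basic logic \ATL, an objective is a single temporal goal, positional strategies suffice, and model checking takes polynomial time. The logic $\ATL^+$ allows Boolean combinations of such goals. Strategies then need memory, and model checking becomes PSPACE-complete \cite{BJ}.

Goranko, Kuusisto and R\"onnholm \cite{GKR} gave a game-theoretic semantics for $\ATL^+$ and proved it equivalent to the perfect-recall semantics. They applied it to the fragments $\ATL^k$, whose objectives combine at most $k$ goals. They showed that each $\ATL^k$ has polynomial-time model checking, and that the least number $\mu(k)$ of memory cells for which the bounded memory semantics of $\ATL^k$ agrees with the perfect-recall one satisfies
\begin{equation}\label{eq:old}
2^k-1\;\le\;\mu(k)\;\le\;3^k-2^k .
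\end{equation}
Whether the upper bound can be improved is left open in \cite[Section~7]{GKR}. To our knowledge, neither bound has been improved since.

\medskip
\noindent\textbf{Main ideas and contributions.}
Let $b_j$ be the number of Boolean functions of $j$ variables that depend on all their variables and are true on exactly half of their inputs. Thus $b_0=0$, $b_1=b_2=2$, $b_3=58$ and $b_4=12618$. Put
\[
\beta(k):=\sum_{j=0}^k\binom kj\min\{2^{k-j},\,b_j\}.
\]
Our results are the following. All logarithms are to base $2$.
\begin{enumerate}
\item We prove that $\mu(k)\le\beta(k)$ for $k\ge9$, and that $\mu(k)=\beta(k)$ for all but $O(\sqrt K\log^2K)$ of the integers $k\le K$ (Theorem~\ref{thm:main}). The possible exceptions lie close to powers of two.
\item Without any exceptions, $\mu(k)=3^k-2^kk^{\log k-\log\log k+O(1)}$ (Theorem~\ref{thm:main}). Hence $\mu(k)\sim3^k$. The upper bound in \eqref{eq:old} is attained only for $k\le2$ (Corollary~\ref{cor:small}).
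\item Some exceptions are unavoidable: $\mu(k)<\beta(k)$ for infinitely many $k$ (Theorem~\ref{thm:exceptions}). We do not determine the exact value of $\mu(k)$ at the exceptional $k$.
\item Model checking $\ATL^k$ takes time $3^k$ times a polynomial. Under the Strong Exponential Time Hypothesis, no smaller base is possible (Theorem~\ref{thm:seth}).
\end{enumerate}

An objective is given by a Boolean function $f$ of its goals. After a finite play, some goals are decided, and what remains to be achieved is a subfunction of $f$. We show that comparable subfunctions can share a memory cell, subject to a condition on their numbers of essential variables. We then construct chain covers that meet this condition at no extra cost. For the lower bound we construct a function with an antichain of subfunctions of exactly the same size. The construction plants all small balanced functions into a slightly biased random function, and uses the Lov\'asz Local Lemma.

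The connection between memory and antichains is not new. Fijalkow and Horn \cite{FH} determined the memory needed by both players for conjunctions of $k$ reachability goals; see also \cite{Bose}. Colcombet, Fijalkow and Horn \cite{CFH} showed that the memory of a safety objective is the width of its poset of residuals. From these works we take the idea of playing as if the current residual were a worse one, and the lower bound game of Lemma~\ref{lem:antichain}. For objectives that also require progress, the width is too small; see \cite{BFRV} for an analysis of this problem. Casares and Ohlmann \cite{CO} characterise the memory of every $\omega$-regular objective by automata whose states are partitioned into chains. Their theorem concerns a given objective and does not evaluate the maximum $\mu(k)$. Functions with about $3^k$ distinct subfunctions were studied by Uhlig \cite{Uhlig}. We need the subfunctions to be incomparable, and we need their exact number.

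\medskip
\noindent\textbf{Structure of the paper.}
Section~\ref{sec:prelim} contains the preliminaries. In Section~\ref{sec:chains} we turn chains of subfunctions into strategies and construct the chain covers. In Section~\ref{sec:memory} we prove the bounds on $\mu(k)$. Section~\ref{sec:mc} treats model checking, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

In this section we recall the setting of \cite{GKR}, fix notation for Boolean functions, and state the classical results that we use.

A \defstyle{concurrent game model} has a finite set of agents, a possibly infinite set $\St$ of states, and a valuation of the proposition symbols. At each state every agent chooses one of its available actions, and these choices determine the next state. A \defstyle{perfect-recall strategy} assigns an available action to every finite path. The state and path formulae of $\ATL^+$ are
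\[
\varphi::=p\mid\neg\varphi\mid\varphi\vee\varphi\mid\coop A\Phi,
\qquad
\Phi::=\varphi\mid\neg\Phi\mid\Phi\vee\Phi\mid\X\varphi\mid\varphi\U\varphi .
\]
Path formulae have their usual linear-time meaning. The formula $\coop A\Phi$ holds at $q$ if the agents in $A$ have strategies that \defstyle{enforce} $\Phi$ at $q$, that is, all paths from $q$ consistent with them satisfy $\Phi$. The \defstyle{relative atoms} of $\Phi$ are its maximal subformulae whose main connective is not Boolean. In the fragment $\ATL^k$, the objective $\Phi$ of every subformula $\coop A\Phi$ has at most $k$ relative atoms.

\begin{definition}
A \defstyle{transducer} is a deterministic Mealy machine that reads states of the model \cite{Vester}. It has finitely many \defstyle{memory cells}, one of which is initial. The current cell and the current state determine the action played and the next cell. In the \defstyle{$m$-bounded memory semantics}, each agent in $A$ must enforce $\Phi$ with a transducer of at most $m$ cells. We let $\mu(k)$ be the least $m$ for which this semantics agrees with the perfect-recall semantics on all $\ATL^k$ state formulae in all models.
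\end{definition}

By \cite[Section~5]{GKR}, the perfect-recall semantics may be replaced here by the unbounded game-theoretic semantics.

\begin{definition}
A \defstyle{status} is a word $s\in\{0,1,*\}^k$. The coordinates with $s_i=*$ form its \defstyle{open set}, and their number is its \defstyle{dimension}. The product $s\cdot t$ is obtained from $s$ by replacing each open $s_i$ with $t_i$. We identify $s$ with the \defstyle{face} $\{s\cdot x\mid x\in\{0,1\}^k\}$ of the cube. Faces with the same open set are \defstyle{parallel}. For $g:\{0,1\}^k\to\{0,1\}$, the \defstyle{subfunction} $g_s:\{0,1\}^k\to\{0,1\}$ is given by $g_s(x):=g(s\cdot x)$.
\end{definition}

Statuses correspond to the truth functions of \cite{GKR}. We order Boolean functions pointwise. A variable is \defstyle{essential} in $g$ if $g$ depends on it, and $\ess(g)$ is the number of essential variables. Clearly $(g_s)_t=g_{s\cdot t}$, and $g\le h$ implies $g_s\le h_s$. Moreover,
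\begin{equation}\label{eq:ess}
\text{either}\quad g_s=g\quad\text{or}\quad\ess(g_s)<\ess(g).
\end{equation}
The \defstyle{density} of $g$ is the fraction of inputs on which it is $1$. A function of density $1/2$ is \defstyle{balanced}. Distinct balanced functions are incomparable. An \defstyle{$i$-edge} is a pair of points of the cube that differ only in coordinate $i$.

The map $g\mapsto g\oplus x_{j+1}$ shows that $b_j\le b_{j+1}$. We define
\[
\beta(k,\ell):=\sum_{j\le\ell}\binom kj b_j+\sum_{j>\ell}\binom kj2^{k-j}.
\]
The first sum counts the balanced functions with at most $\ell$ essential variables. The second counts the statuses of dimension greater than $\ell$. We have $\beta(k)\le\beta(k,\ell)$, with equality when $\ell$ is the largest $j\le k$ such that $b_j\le2^{k-j}$.

Besides Hall's marriage theorem, we use the following facts.
\begin{itemize}
\item In a B\"uchi game on a finite or infinite graph, each player has one positional strategy that wins from all of that player's winning positions \cite{EJ,GW}.
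\item \emph{Hoeffding's inequality} \cite{Hoeffding}. A sum of $m$ independent $\{0,1\}$-valued variables differs from its mean by more than $a$ with probability at most $2e^{-2a^2/m}$.
\item \emph{The Local Lemma.} Consider finitely many events, each determined by some of a family of independent variables. Suppose that for each event $E$, the probabilities of $E$ and of the other events sharing a variable with $E$ sum to at most $1/4$. Then with positive probability no event occurs. This is \cite[Lemma~5.1.1]{AS} with weights $2\Pr[E]$.
\item \emph{The LYM inequality} \cite{Bollobas}. An antichain $\mathcal A$ of subsets of an $N$-element set satisfies $\sum_{u\in\mathcal A}\binom N{|u|}^{-1}\le1$.
\end{itemize}

\section{Analysing objectives by subfunctions}\label{sec:chains}

In this section we first show that a suitable cover of the subfunctions by $m$ chains yields a strategy with $m$ cells. We then find small covers for the functions with few essential variables.

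\subsection{From chains to strategies}

Fix a model, a coalition $A$ and goals $\varphi_i\U\psi_i$ for $1\le i\le k$. The \defstyle{label} $\lambda(q)$ of a state is the status whose $i$th coordinate is $1$ if $\psi_i$ holds at $q$, is $0$ if both $\varphi_i$ and $\psi_i$ fail at $q$, and is $*$ otherwise. For a path $q_0q_1\ldots$, put $s^t:=\lambda(q_0)\cdots\lambda(q_{t-1})$, where $s^0$ is entirely open. This sequence is eventually constant. For large $t$, the vector $s^t\cdot\zero$ lists the truth values of the goals on the path, where $\zero=(0,\dots,0)$.

The path \defstyle{satisfies} a Boolean function $g$ if $g$ is $1$ on this vector. We write $\Win(g)$ for the set of states at which $A$ can enforce $g$. Call $g$ \defstyle{accepting} if $g(\zero)=1$. Then a path satisfies $g$ if and only if $g_{s^t}$ is accepting for infinitely many $t$.

\begin{definition}
A chain of Boolean functions is \defstyle{admissible} if for all its members $g<h$, either $h$ is accepting or $\ess(g)\le\ess(h)$.
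\end{definition}

\begin{example}
The non-constant subfunctions of $x_1\wedge x_2$ are covered by the two chains $\{x_1\wedge x_2,\,x_1\}$ and $\{x_2\}$. Yet a conjunction of two reachability goals can require three cells \cite{FH,GKR}. The first chain is not admissible. An agent who keeps replacing the task $x_1$ by the harder task $x_1\wedge x_2$ may achieve the second goal again and again without ever achieving the first.
\end{example}

\begin{lemma}\label{lem:strategy}
Let $\mathcal G$ be a set of functions closed under taking subfunctions. Suppose that its non-constant members are covered by $m\ge1$ admissible chains. Then there is a transducer with $m$ cells that outputs action tuples for $A$, and for each $h\in\mathcal G$ a cell $c(h)$, such that the transducer started in $c(h)$ enforces $h$ at every state of $\Win(h)$.
\end{lemma}

\begin{proof}
Subsets of admissible chains are admissible, so we may assume that the chains $C_1,\dots,C_m$ lie in $\mathcal G$. Consider the following B\"uchi game on $\St\times\mathcal G$. At $(q,g)$, Eloise chooses actions for $A$, and then Abelard chooses actions for the other agents. The play moves to $(q',g_{\lambda(q)})$, where $q'$ is the resulting state. Eloise wins if the second component is accepting infinitely often. Her winning positions are the pairs $(q,g)$ with $q\in\Win(g)$. Let $\sigma$ be a positional strategy that wins from all of them.

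The cells are $1,\dots,m$. For non-constant $h$ choose $c(h)$ with $h\in C_{c(h)}$, and for constant $h$ put $c(h):=1$. In cell $c$ at state $q$, the transducer selects the least $g\in C_c$ with $q\in\Win(g)$. It plays $\sigma(q,g)$ and moves to the cell $c(g_{\lambda(q)})$. If there is no such $g$, it acts arbitrarily.

Let $q_0\in\Win(h_0)$, and let $q_0q_1\ldots$ be a path produced from the cell $c(h_0)$. Put $r_t:=(h_0)_{s^t}$. We define functions $h_t\le r_t$ such that $q_t\in\Win(h_t)$ and the cell at time $t$ is $c(h_t)$. Given $h_t$, note that it is not constantly $0$. If it is constantly $1$, then so is $r_t$, and the path satisfies $h_0$. Otherwise the transducer selects some $g_t\le h_t$ in the chain $C_{c(h_t)}$, and we put $h_{t+1}:=(g_t)_{\lambda(q_t)}$. Then $h_{t+1}\le r_{t+1}$, and $q_{t+1}\in\Win(h_{t+1})$ because $\sigma$ is winning.

We may thus assume that all $h_t$ are defined. If infinitely many of them are accepting, then so are infinitely many $r_t$, and the path satisfies $h_0$. Suppose instead that $h_t$ is not accepting for all large $t$. By admissibility and \eqref{eq:ess}, for such $t$ we have
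\[
\ess(h_{t+1})\le\ess(g_t)\le\ess(h_t).
\]
These numbers are eventually constant. From then on $h_{t+1}=g_t\le h_t$, by \eqref{eq:ess}. Hence $g_t$ and $h_t$ eventually equal a fixed non-accepting function $g$. The positions $(q_t,g)$ then form a losing play that follows $\sigma$ from a winning position, which is a contradiction.
\end{proof}

\subsection{Finding admissible covers}

The balanced functions with at most $\ell$ essential variables form an antichain, so any cover needs a separate chain for each of them. We show that no further chains are needed when $\ell\ne2$.

\begin{lemma}\label{lem:cover}
Let $\ell=1$ or $3\le\ell\le k$. The non-constant functions of $k$ variables with at most $\ell$ essential variables can be covered by $\sum_{j\le\ell}\binom kjb_j$ admissible chains.
\end{lemma}

\begin{proof}
We construct $b_j$ chains for each set $S$ of $j$ variables, where $1\le j\le\ell$. For $j=1$ we take the two literals as singleton chains. This settles the case $\ell=1$.

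\emph{The case $j\ge3$.} We adapt the matching proof of Sperner's theorem. Put $N:=2^j$, and identify a function of the variables in $S$ with its set $u\subseteq\{0,1\}^S$ of true points. An edge is \emph{cut} by $u$ if exactly one of its endpoints lies in $u$. Call $u$ \emph{degenerate} if, for some $i\in S$, it cuts no $i$-edge. Degenerate sets have even size. Let $L_t$ be the family of non-degenerate sets of size $t$, so that $|L_{N/2}|=b_j$.

We claim that for $1\le t<N/2$, every set $u$ of size $t$ has at least $t+1$ supersets in $L_{t+1}$. If $t$ is even, all $N-t$ supersets of size $t+1$ qualify. Let $t$ be odd, and let $x^1,\dots,x^r$ be the points outside $u$ whose addition makes $u$ degenerate. We must show that $r\le N-2t-1$. This is clear for $r\le1$, so let $r\ge2$.

Choose $i_a$ such that $u\cup\{x^a\}$ cuts no $i_a$-edge. Then $u$ cuts exactly one $i_a$-edge, and $x^a$ is its endpoint outside $u$. In particular the $i_a$ are distinct. Every square of the cube has an even number of cut edges. Hence any two of these $r$ cut edges lie in a common square and share an endpoint. The cube has no triangles, so all $r$ edges share one endpoint $z$. As the $x^a$ are distinct, $z\in u$.

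Partition the cube into the faces with open set $\{i_1,\dots,i_r\}$. A face that avoids $z$ has no cut edge, so it lies in $u$ or is disjoint from $u$. The face containing $z$ stays connected when $z$ is removed, and then has no cut edge, so it meets $u$ only in $z$. Therefore $t\equiv1\pmod{2^r}$. If $r=j$, then $t=1$ and $r\le N-3$. If $r<j$, then $2^r$ divides $N/2$, so $t\le N/2-2^r+1$ and $N-2t-1\ge2^{r+1}-3\ge r$. This proves the claim.

A set of size $t+1$ has only $t+1$ subsets of size $t$. By Hall's theorem there is therefore an injection from \emph{all} sets of size $t$ into $L_{t+1}$ that maps each set to a superset. Complementation gives corresponding injections downwards for the sizes above $N/2$. Following these injections, we partition the non-degenerate sets into $b_j$ chains, one through each member of $L_{N/2}$. These chains are admissible, since all their members have $j$ essential variables.

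\emph{The case $j=2$.} We first extend the chains for each set $S$ of three variables. The image of a degenerate set of size $2$ under the injection is the least member of its chain, and we add the set below it. Dually, we add each \emph{accepting} degenerate set of size $6$ at the top of a chain. The chains remain admissible.

Now consider a function with exactly two essential variables $x$ and $y$. If it is true on one of the four assignments, it has just been covered. The same holds if it is true on three assignments and is accepting. The remaining functions are $x\vee y$, $x\oplus y$ and $\neg(x\oplus y)$. They are covered by the $b_2=2$ admissible chains $\{x\oplus y,\,x\vee y\}$ and $\{\neg(x\oplus y)\}$.
\end{proof}

\section{The memory needed for $\ATL^k$}\label{sec:memory}

In this section we prove an upper and a lower bound for $\mu(k)$, and then compare them.

\subsection{The upper bound}

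The second statement of the next proposition is needed only in Section~\ref{sec:exceptions}.

\begin{proposition}\label{prop:upper}
Let $k\ge3$, and let $\ell=1$ or $3\le\ell\le k-2$. Then $\mu(k)\le\beta(k,\ell)$. The inequality is strict if every function of $k$ variables has comparable (possibly equal) subfunctions on two distinct parallel faces of dimension $\ell+1$.
\end{proposition}

\begin{proof}
By induction on formulae, it suffices to consider one objective $\Phi$ that $A$ can enforce at a state $q_0$, with the state subformulae of $\Phi$ already evaluated. We construct one transducer for $A$. Each agent runs a copy of it and plays its own component. After adding dummy atoms, $\Phi$ is a Boolean function $f$ of exactly $k$ relative atoms.

Suppose first that all atoms are until formulae. Let $\mathcal G$ be the set of subfunctions of $f$. Take the chains of Lemma~\ref{lem:cover}, together with a singleton $\{f_s\}$ for each status $s$ of dimension greater than $\ell$. These $\beta(k,\ell)$ admissible chains cover the non-constant members of $\mathcal G$, so Lemma~\ref{lem:strategy} applies.

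Suppose in addition that $f_s\le f_t$ for distinct parallel faces of dimension $\ell+1$. If one of these functions has at most $\ell$ essential variables, its singleton can be dropped. Otherwise both have $\ell+1$ essential variables, and the admissible chain $\{f_s,f_t\}$ replaces two singletons. In both cases we save a cell.

Now suppose that some atom, say the first, is a state formula or has the form $\X\varphi$. All such atoms are decided by the first two states $q_0q_1$ of a path, and we leave their coordinates open in all labels. Let $s$ be the status that records the values of these atoms and the status of the until atoms after $q_0q_1$. A path $q_0q_1\Lambda$ satisfies $\Phi$ if and only if $\Lambda$ satisfies $f_s$.

Let $\mathcal G:=\{f_t\mid t_1\ne*\}$. To cover $\mathcal G$ we do not need the singletons of the $2k-1\ge3$ statuses that have first coordinate open and dimension at least $k-1$. So Lemma~\ref{lem:strategy} gives a transducer with at most $\beta(k,\ell)-3$ cells. We add two cells that copy the first two moves of a winning perfect-recall strategy. On reading $q_1$, the second of them passes to the cell $c(f_s)$. Every possible next state lies in $\Win(f_s)$, so $\Phi$ is enforced with fewer than $\beta(k,\ell)$ cells.
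\end{proof}

\subsection{The lower bound}

We use the goals $p_i\U p_i'$ with $2k$ distinct proposition symbols. Any status is then the label of a suitably valued state. Let $\Phi_f$ be a Boolean combination of these goals that expresses $f$. The following game is adapted from \cite{CFH,FH}.

\begin{lemma}\label{lem:antichain}
If a function $f$ of $k$ variables has $m\ge2$ pairwise incomparable subfunctions, then $\mu(k)\ge m$.
\end{lemma}

\begin{proof}
Let the subfunctions be $f_{s^1},\dots,f_{s^m}$. None of them is constant. Consider the following model with two agents. From the initial state, agent $2$ moves to one of the states $q_1,\dots,q_m$, where $q_i$ has label $s^i$. All of these lead to a common state $q$. There agent $1$ moves to one of the states $q_1',\dots,q_m'$. From $q_j'$, agent $2$ chooses any $x\in\{0,1\}^k$ with $f_{s^j}(x)=1$ and moves to a sink with label $x$. All other labels are entirely open.

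The resulting path satisfies $\Phi_f$ if and only if $f_{s^i}(x)=1$. So after $q_i$, the move to $q_j'$ is winning exactly when $f_{s^j}\le f_{s^i}$, that is, when $j=i$. Hence $\coop{1}\Phi_f$ holds initially under perfect recall, and a winning transducer must reach $q$ in $m$ different cells.
\end{proof}

\begin{example}\label{ex:parity}
The parity function of $k$ variables has $2^{k+1}-3$ non-constant subfunctions, all of them balanced. Thus $\mu(k)\ge2^{k+1}-3$.
\end{example}

To match Proposition~\ref{prop:upper}, we need a function in which all small balanced functions occur, while no large subfunction is comparable with any of them or with another large one.

\begin{proposition}\label{prop:construction}
Let $n$ be sufficiently large, let $N:=2^n$, and let $n\le k\le N-30n^2\sqrt N$. There is a function $f$ of $k$ variables with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
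\item If $s\ne t$ have dimension at least $n$, then $f_s$ and $f_t$ are incomparable. Moreover, $f_s$ is incomparable with every balanced function that has fewer than $n$ essential variables.
\item If $k\ge N/2+4n^2$, then every balanced function with fewer than $n$ essential variables is a subfunction of $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call a face of dimension $n$ a \emph{block}. Put $\Delta:=n\sqrt N$ and $\varepsilon:=12\Delta/N$. Asymptotic notation refers to $n\to\infty$ and is uniform in $k$.

We will plant the functions required by (b) and choose the remaining values at random. A block that meets a planted face can be far from balanced. It would then be comparable with many uniformly random blocks. To prevent this, we bias $f$ slightly near the planted faces, in opposite directions on even and odd points.

\medskip\noindent\emph{Step 1: planting.}
If $k<N/2+4n^2$, put $Z:=R:=\emptyset$. Otherwise consider the pairs $(S,g)$, where $S$ is a set of $n-1$ coordinates and $g$ is a balanced function on $\{0,1\}^S$. There are at most $2^{N/2+n^2}$ pairs. A Hamming ball of radius $3n$ has at most $(k+1)^{3n}\le2^{3n^2}$ points. So we can greedily choose one point for each pair, with all mutual distances greater than $3n$.

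Let $P_{S,g}$ be the face with open set $S$ through the chosen point, and define $f$ on it to be $g$. This ensures (b). The planted faces have mutual distances greater than $n$. Let $Z$ be their union, and let $R$ be the set of points within distance $n$ of $Z$. Then $|R|\le2^{N/2+O(n^2)}$.

A block $s$ meets at most one planted face, and if it meets one, then $s\subseteq R$. The set $Z_s:=s\cap Z$ is empty, or is a face of size at most $N/4$, or is a whole planted face of size $N/2$. In every case $f$ has at most $N/4$ ones and at most $N/4$ zeros on $Z_s$.

\medskip\noindent\emph{Step 2: regular blocks.}
Choose the values outside $Z$ independently. The probability that $f(x)=1$ is $1/2+\varepsilon$ if $x\in R$ has an even number of ones, $1/2-\varepsilon$ if $x\in R$ has an odd number of ones, and $1/2$ if $x\notin R$. Any $m\le N$ points outside $Z$ take prescribed values with probability at most $(1/2+\varepsilon)^m\le2^{-m+O(\Delta)}$.

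Call a block $s$ \emph{regular} if the following hold.
\begin{enumerate}[label=(R\arabic*)]
\item For each open coordinate $i$, more than half of the $i$-edges of $s$ contain a one of $f$, and more than half contain a zero.
\item For each face $V\subseteq s$ and each parity, the number of ones of $f$ among the points of $V\setminus Z$ of that parity is within $\Delta$ of its mean.
\end{enumerate}
For (R1), an edge with no planted endpoint contains a one with probability $3/4-o(1)$. An edge with one planted endpoint does so with probability at least $1/2-o(1)$. Up to $o(1)$, the expected fraction of $i$-edges that contain a one is therefore at least as follows:
\[
\begin{array}{c|cc}
 & i\text{ open in }Z_s & i\text{ not open in }Z_s\\ \hline
|Z_s|\le N/4 & \frac34\cdot\frac34 & \frac12\cdot\frac34+\frac12\cdot\frac12\\[3pt]
|Z_s|=N/2 & \frac12\cdot\frac34+\frac12\cdot\frac12 & \frac12+\frac12\cdot\frac12
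\end{array}
\]
The second row uses the fact that the planted function is balanced. All entries are at least $9/16$, and the same holds for zeros. The $i$-edges are disjoint, so Hoeffding's inequality applies to both (R1) and (R2). It gives
\begin{equation}\label{eq:irregular}
\Pr[s\text{ is not regular}]\le2n\,e^{-\Omega(N)}+4\cdot3^ne^{-2n^2}.
\end{equation}

\medskip\noindent\emph{Step 3: two counting estimates.}
Fix a set $T$ of $n$ coordinates. Identify each block $s$ with open set $T$ with the cube $Q:=\{0,1\}^T$, and identify $f_s$ with its set of ones in $Q$.

Let $Y$ be empty or a face of $Q$. Call $u\subseteq Q$ \emph{fair outside $Y$} if, for every face $V$ of $Q$, the size of $u\cap(V\setminus Y)$ is within $14\Delta$ of $|V\setminus Y|/2$. Call $u$ \emph{nearly balanced} if $|u|$ is within $14\Delta$ of $N/2$. If $s$ is regular, then $f_s$ is fair outside $Z_s$, because $2\Delta+\varepsilon N=14\Delta$. If also $|Z_s|\in\{0,N/2\}$, then $f_s$ is nearly balanced.

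For $w\subseteq Q$, let $\mathcal U(w)$ consist of the sets comparable with $w$ that are nearly balanced or are fair outside some face of size at most $N/4$. Thus, if $s$ is regular and $f_s$ is comparable with $w$, then $f_s\in\mathcal U(w)$. Our first estimate is
\begin{equation}\label{eq:count}
|\mathcal U(f_t)|\le2^{0.46N}\quad\text{for every regular block }t.
\end{equation}
Put $w:=f_t$. By the symmetry between ones and zeros, it suffices to count the sets $u\subseteq w$.

We have $|w|\le5N/8+14\Delta$. A nearly balanced $u\subseteq w$ arises by deleting at most $N/8+28\Delta$ points from $w$. The number of such $u$ is at most $2^{\frac58H(1/5)N+o(N)}$, where $H$ is the binary entropy function, and $\frac58H(1/5)<0.452$.

Next let $u\subseteq w$ be fair outside a face $Y$ with $|Y|\le N/4$, and put $W:=Q\setminus(Y\cup Z_t)$. We can write $W$ both as $(Q\setminus Y)\setminus(Z_t\setminus Y)$ and as $(Q\setminus Z_t)\setminus(Y\setminus Z_t)$. Hence $|u\cap W|$ and $|w\cap W|$ are both within $28\Delta$ of $|W|/2$. This leaves at most $(N+1)^{56\Delta}=2^{o(N)}$ choices for $u\cap W$. Outside $W$, the set $w$ has at most $N/4$ points in $Z_t$ and at most $N/8+14\Delta$ points in $Y\setminus Z_t$. There are at most $3^n$ faces $Y$, so there are at most $2^{3N/8+o(N)}$ such sets $u$. This proves \eqref{eq:count}.

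Our second estimate is that, for every $u\subseteq Q$,
\begin{equation}\label{eq:point}
\sum_{s}\Pr[f_s=u]\le2^{-N/2+O(\Delta)},
\end{equation}
where $s$ ranges over the blocks with open set $T$ that meet $R$. These blocks are disjoint, so there are at most $|R|$ of them. Those that avoid $Z$ contribute at most $|R|\,2^{-N+O(\Delta)}$, which is within the bound.

If $s$ meets $P_{S,g}$, choose a point of the intersection, and record $S$ and the restriction of this point to $S\cup T$. There are $2^{O(n^2)}$ possible records. The record and $g$ together determine $s$. The record alone determines the position of $Z_s$ in $Q$, its position in $\{0,1\}^S$, and its size $z$. For a fixed record, the equation $f_s=u$ therefore prescribes $z$ values of $g$. This leaves at most $2^{N/2-z}$ functions $g$, and for each of them the equation has probability at most $2^{z-N+O(\Delta)}$. Summing proves \eqref{eq:point}.

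\medskip\noindent\emph{Step 4: the Local Lemma.}
For distinct parallel blocks $s$ and $t$, let $E_{s,t}$ be the event that both are regular and that $f_s$ and $f_t$ are comparable. The blocks are disjoint, so $f_s$ and $f_t$ are independent. We fix $t$ and bound $\sum_s\Pr[E_{s,t}]$ in three cases.

First consider the blocks $s$ that meet $R$. Conditioning on $f_t$ and using \eqref{eq:count} and \eqref{eq:point}, we see that they contribute at most $2^{0.46N-N/2+O(\Delta)}\le2^{-0.03N}$.

Next suppose that $s$ avoids $R$ and $t$ meets $Z$. Then $E_{s,t}$ is impossible. Indeed, $t\subseteq R$, and some face of $Q$ of size $N/2$ avoids $Z_t$. Split this face into the set $V_0$ of points that are even in $t$ and the set $V_1$ of points that are odd in $t$. Each has $N/4$ points and also has constant parity in $s$. Since $\varepsilon N/4=3\Delta$, condition (R2) gives
\begin{align*}
|f_t\cap V_0|&\ge N/8+2\Delta>|f_s\cap V_0|,\\
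|f_t\cap V_1|&\le N/8-2\Delta<|f_s\cap V_1|.
\end{align*}
So neither of $f_s$ and $f_t$ contains the other.

Finally suppose that $s$ avoids $R$ and $t$ avoids $Z$. On $E_{s,t}$, both $f_s$ and $f_t$ are nearly balanced, so they differ in at most $28\Delta$ points. As $f_s$ is uniformly distributed and $N-k\ge30n\Delta$, these blocks contribute at most
\[
2^k\,(N+1)^{28\Delta}\,2^{-N}\le2^{28(n+1)\Delta-30n\Delta}\le2^{-\Delta}.
\]

Take as bad events the $E_{s,t}$ and the events that a block is not regular. By \eqref{eq:irregular} and the three cases, the bad events involving a given block have total probability at most $2^{-2n^2}$. Each bad event depends on at most $2N$ points, and each point lies in $\binom kn\le2^{n^2}$ blocks. Since $2N\cdot2^{n^2}\cdot2^{-2n^2}\le1/4$, the Local Lemma applies. It gives a function $f$ for which all blocks are regular and distinct parallel blocks have incomparable subfunctions.

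\medskip\noindent\emph{Step 5: arbitrary faces.}
For a function $g$, let $\exists_ig$ and $\forall_ig$ be its maximum and minimum over the variable $x_i$. Let $s$ have dimension at least $n$, and let $i$ be open in $s$. Partitioning $s$ into blocks in which $i$ is open, we get from (R1) that
\begin{equation}\label{eq:density}
\exists_if_s\text{ has density above }1/2,\qquad\forall_if_s\text{ has density below }1/2.
\end{equation}
If $g$ has fewer than $n$ essential variables, we can choose $i$ inessential in $g$. Then $f_s\le g$ implies $\exists_if_s\le g$, and $g\le f_s$ implies $g\le\forall_if_s$. For balanced $g$, both contradict \eqref{eq:density}.

Now suppose that $f_s\le f_t$, where $s\ne t$ have open sets $S$ and $T$ of size at least $n$. If there are $i\in S\setminus T$ and $j\in T\setminus S$, then $\exists_if_s\le\forall_jf_t$, contradicting \eqref{eq:density}. Otherwise $|S\cap T|\ge n$. Choose $i$ with $s_i\ne t_i$, and a status $y$ whose open set consists of $n$ elements of $S\cap T$. If one of $s_i,t_i$ is open, choose $y_i$ different from the other. Then $s\cdot y$ and $t\cdot y$ are distinct parallel blocks with $f_{s\cdot y}\le f_{t\cdot y}$, contradicting Step 4. This proves (a).
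\end{proof}

\subsection{The optimal number of cells}

We can now prove the main result.

\begin{theorem}\label{thm:main}
The following hold.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\mu(k)\le\beta(k)$ for all $k\ge9$.
\item $\mu(k)=\beta(k)$ whenever $n$ is sufficiently large and
\[
2^{n-1}+4n^2\;\le\;k\;\le\;2^n-30n^2\,2^{n/2}.
\]
This covers all but $O(\sqrt K\log^2K)$ of the integers $k\le K$.
\item As $k\to\infty$ through all integers, $\mu(k)=3^k-2^k\,k^{\log k-\log\log k+O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $\ell$ be the largest $j\le k$ with $b_j\le2^{k-j}$. Since $b_3=58\le2^{k-3}$, we have $\ell\ge3$. Then $2^{k-\ell}\ge58$, so $\ell\le k-2$. By Proposition~\ref{prop:upper}, $\mu(k)\le\beta(k,\ell)=\beta(k)$.

(ii) Take $f$ from Proposition~\ref{prop:construction}. Its subfunctions on faces of dimension at least $n$, together with all balanced functions with fewer than $n$ essential variables, form an antichain of $\beta(k,n-1)$ subfunctions. By Lemma~\ref{lem:antichain}, $\mu(k)\ge\beta(k,n-1)\ge\beta(k)$, and (i) gives equality. The ranges omit $O(n^22^{n/2})$ integers around each power $2^n$, which gives the stated count.

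(iii) We use $3^k=\sum_j\binom kj2^{k-j}$. For $n:=\lceil\log k\rceil+1$ and large $k$, Proposition~\ref{prop:construction}(a) and Lemma~\ref{lem:antichain} give
\[
3^k-\mu(k)\le\sum_{j<n}\binom kj2^{k-j}\le n\binom k{n-1}2^k.
\]
For $j:=\lfloor\log k\rfloor-1$ and large $k$ we have $b_j\le2^{2^j}\le2^{k/2}\le2^{k-j-1}$. So by (i),
\[
3^k-\mu(k)\ge\binom kj2^{k-j-1}.
\]
Finally, $(k/i)^i\le\binom ki\le(ek/i)^i$ shows that $\binom ki=k^{\log k-\log\log k+O(1)}$ whenever $i=\log k+O(1)$.
\end{proof}

\begin{corollary}\label{cor:small}
We have $\mu(1)=1$, $\mu(2)=5$ and $\mu(3)=13$. The equality $\mu(k)=3^k-2^k$ holds exactly for $k\le2$.
\end{corollary}

\begin{proof}
For $k\le2$, combine \eqref{eq:old} with Example~\ref{ex:parity}. For $k\ge3$, Proposition~\ref{prop:upper} gives
\[
\mu(k)\le\beta(k,1)=3^k-2^k-k(2^{k-1}-2)<3^k-2^k.
\]
For $k=3$ this bound is $13$, which matches Example~\ref{ex:parity}.
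\end{proof}

\subsection{The exceptional values of $k$}\label{sec:exceptions}

It is natural to expect that $\mu(k)=\beta(k)$ for all large $k$. This is false. When $2^{k-n}$ is close to $b_n$, the subfunctions on parallel faces of dimension $n$ cannot be both distinct and sufficiently close to balanced.

\begin{theorem}\label{thm:exceptions}
If $n$ is odd and sufficiently large, and $k=2^n+(n-1)/2$, then $\mu(k)<\beta(k)$.
\end{theorem}

\begin{proof}
Put $N:=2^n$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
\binom N{N/2}=\Bigl(\frac2{\sqrt\pi}+o(1)\Bigr)2^{k-n},\qquad\text{where }1<\frac2{\sqrt\pi}<\frac76 .
\end{equation}
At most $n2^{N/2}$ functions of $n$ variables have an inessential variable, so $b_n>2^{k-n}$. Also $b_{n-1}\le2^{N/2}<2^{k-n+1}$. Hence $\beta(k)=\beta(k,n-1)$. By Proposition~\ref{prop:upper}, it suffices to show that every $f$ has comparable subfunctions on two distinct parallel faces of dimension $n$.

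Suppose that $f$ does not. Put $\phi:=(-1)^f$, and let $D:=\sum_{x\in s}\phi(x)$ for a uniformly random face $s$ of dimension $n$. We estimate $\E[D^2]$ in two ways.

The function $f$ has $N/2\pm a$ ones on $s$, where $a=|D|/2$. We have
\[
\binom N{N/2}\Big/\binom N{N/2\pm a}=\prod_{i=1}^a\Bigl(1+\frac{2i-1}{N/2-i+1}\Bigr)\ge1+\frac{2a^2}N=1+\frac{D^2}{2N}.
\]
For each open set, the $2^{k-n}$ subfunctions form an antichain. The LYM inequality and \eqref{eq:stirling} therefore give $1+\E[D^2]/(2N)<7/6$. Thus $\E[D^2]<N/3$.

For the other estimate, fix a coordinate $i$ and a set $T\ni i$ of $n$ coordinates. By Hoeffding's inequality, at most a fraction $2e^{-4n^2}$ of all functions on $\{0,1\}^T$ change value along more than $N/4+n\sqrt N$ of the $i$-edges. The $2^{k-n}\ge2^{N-n}$ subfunctions of $f$ with open set $T$ are distinct, so at most a fraction $2^{n+1}e^{-4n^2}$ of them do so. Hence the fraction $I_i$ of all $i$-edges along which $f$ changes value is at most $1/2+3n/\sqrt N$.

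We use the Fourier expansion $\phi(x)=\sum_J\hat\phi(J)(-1)^{\sum_{i\in J}x_i}$; see \cite[Chapters~1--3]{OD}. Choose a random set $J$ of coordinates with probability $\hat\phi(J)^2$. Then $\E|J|=\sum_iI_i\le k(1/2+3n/\sqrt N)$. By Parseval's identity, the mean of $(D/N)^2$ over the faces with open set $T$ is $\Pr[J\cap T=\emptyset]$. Averaging over $T$ and applying Jensen's inequality, we obtain
\begin{align*}
\E[D^2]&=N^2\,\E\left[\binom{k-|J|}n\Big/\binom kn\right]
\ge N^2\,\E\left[\Bigl(\frac{\max\{k-|J|-n,\,0\}}k\Bigr)^n\right]\\
&\ge N^2\Bigl(\frac12-\frac{4n}{\sqrt N}\Bigr)^n=(1-o(1))N .
\end{align*}
This contradicts $\E[D^2]<N/3$.
\end{proof}

\section{Model checking $\ATL^k$}\label{sec:mc}

In this section we show that the base $3$ also governs the running time of model checking. Models are finite and explicitly given. We write $L$ for the total size of the model and the formula, and $k$ may vary with the input.

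The upper bound is a routine refinement of the polynomial-time result in \cite[Section~6]{GKR}. We include it for comparison.

\begin{proposition}
Model checking $\ATL^k$ can be done in time $3^kL^{O(1)}$.
\end{proposition}

\begin{proof}
Evaluate the strategic subformulae from the inside out. For an objective given by $f$, compute $\Win(f_s)$ for all $3^k$ statuses $s$, in order of increasing dimension. Call $q$ an \emph{exit} if $s\cdot\lambda(q)\ne s$. An exit is \emph{good} if $A$ can force the next state into $\Win(f_{s\cdot\lambda(q)})$, a set that is already known. If $f_s$ is accepting, then $A$ must ensure that the first exit, if there is one, is good. Otherwise $A$ must ensure that there is a first exit and that it is good. Both are \ATL\ objectives and are solved in polynomial time \cite{AHK}. Atoms other than until formulae are handled by examining the first two moves, as in the proof of Proposition~\ref{prop:upper}.
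\end{proof}

The Strong Exponential Time Hypothesis \cite{IP} implies that, for every $\gamma<2$, satisfiability of CNF formulae with $\nu$ variables cannot be decided in time $\gamma^\nu$ times a polynomial in the input size. We use only this consequence. The grouping of variables in the next proof is a standard device; see \cite{LMS}.

\begin{theorem}\label{thm:seth}
Under the Strong Exponential Time Hypothesis, there is no $\delta\in(0,1)$ for which model checking $\ATL^k$ can be done in time $(3-\delta)^kL^{O(1)}$. This holds even for turn-based models with two agents and formulae with one strategic operator.
\end{theorem}

\begin{proof}
Choose positive integers $a$ and $r$ with $(3-\delta)^r<2^a\le3^r$. Take a CNF formula with $\nu$ variables and no empty clause. Split the variables into groups of size $a$, padding the last group. Encode the assignments of each group injectively by \emph{codewords} in $\{0,1,*\}^r$. Altogether this uses $K:=r\lceil\nu/a\rceil$ digits.

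The objective has $K$ \emph{data} goals $x_1,\dots,x_K$, a further $\lceil\log K\rceil$ \emph{address} goals, and one goal $y$. Let $f$ be $1$ exactly when the address is the binary code of an index $i\le K$ and $x_i=y$. Then $\Phi_f$ can be written with size polynomial in $K$.

The model has two stages. In the first, for $i=1,\dots,K$ in turn, agent $1$ chooses a digit $s_i\in\{0,1,*\}$. It does so by visiting a state whose label has this digit at $x_i$ and is open elsewhere. In the second stage, agent $2$ chooses a clause. Agent $1$ then chooses a group and the codeword of an assignment to that group that makes a literal of the clause true. Finally agent $2$ chooses a digit position $i$ of this group and a bit $e$. Let $c$ be the digit of the chosen codeword at position $i$. The play enters a sink whose label sets all data goals to $e$, the address to $i$, and $y$ to $c\cdot e$. All other labels are entirely open. The model has polynomial size.

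The resulting path satisfies $\Phi_f$ if and only if $s_i\cdot e=c\cdot e$. This holds for both bits $e$ exactly when $s_i=c$. So agent $1$ can enforce $\Phi_f$ if and only if there is a word $s$ that contains, for each clause, a codeword satisfying that clause at the positions of its group. This is equivalent to satisfiability: groups on which $s$ is not a codeword can be assigned arbitrarily.

Since $k=r\nu/a+O(\log\nu)$, the assumed algorithm would decide satisfiability in time $\gamma^\nu$ times a polynomial, where $\gamma=(3-\delta)^{r/a}<2$.
\end{proof}

\begin{remark}
The objectives obtained from Proposition~\ref{prop:construction} may be exponentially long, but short objectives need almost as much memory. Take the function $f$ from the last proof, with $K$ a power of two. Give the data goals an arbitrary status and leave the other goals open. This yields $3^K$ distinct balanced subfunctions. By Lemma~\ref{lem:antichain}, an explicit objective of size polynomial in $k=K+\log K+1$ requires at least $3^k/(3k^2)$ cells.
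\end{remark}

\section{Conclusion}\label{sec:concl}

The evaluation games of \cite{GKR} record for each goal whether it is verified, falsified or open. Our results show that, in the worst case, a strategy needs a separate cell for almost every one of these $3^k$ records. For almost all $k$, the only possible savings come from subfunctions with at most about $\log k$ essential variables, and $\beta(k)$ accounts for them exactly.

The exact value of $\mu(k)$ remains open in the intervals around powers of two that Theorem~\ref{thm:main}(ii) omits, and for the values $k\ge4$ below its unspecified threshold. By Theorem~\ref{thm:exceptions}, a formula valid for all large $k$ must differ from $\beta(k)$. It would also be interesting to know whether the intervals really need to have width about $\sqrt k$.

\end{document}
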